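# Rigidity of Spin Textures Confined to One Phase of a Spinor Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spinor condensate can order in several ways, and each phase supports its own topological textures. Oh, Kim, Park and Han argued that a spin-1 texture must immediately leave the ferromagnetic (FM) or antiferromagnetic (AFM) manifold, whatever the trap and the interactions. We show that this is false in such generality, and we prove a sharp replacement for every integer spin $F$ in up to three dimensions. For nonzero coupling and a polynomial trap $V$, every texture that stays in the FM manifold is planar and rational, of degree at most $\deg V/4F$. None exists in a harmonic trap, and none exists on all of space with bounded density. For $F\ge2$, the only texture that can stay in the AFM manifold is the hedgehog. For spin-1 AFM clouds in one and two dimensions, we give a sharp lower bound on the rate at which magnetization appears.

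*Introduction.*— The spin of its atoms gives a Bose-Einstein condensate a choice of ordered phases [1]. For spin 1 these are the FM and the AFM (polar) phases [2]. Defects are classified one phase at a time, and hydrodynamic theories often assume that the condensate stays in one of them [3,4]. The AFM Skyrmion created by Choi, Kwon and Shin nevertheless decayed smoothly [5], and simulations found that it acquires an FM component [6].

Oh, Kim, Park and Han [7] proposed a general explanation. They projected the Gross-Pitaevskii (GP) equation onto all three spinors of a local frame and found constraints beyond the hydrodynamic equations. Their FM constraint, Eq. (3) of Ref. [7], reads $\nabla w\cdot\nabla w=0$, where $w$ is the stereographic coordinate of the magnetization. From it they inferred $\nabla w=0$.

That inference is valid only in one dimension, because $w$ is complex. In the plane, every holomorphic function satisfies the constraint. In space, the constraint defines the semiconformal maps, an infinite-dimensional family containing the Hopf map [8]. The conclusion of Ref. [7] also has exceptions, as the exact solutions below show. We know of no later work that determines which textures can be confined. The recent classification in Ref. [9] concerns stationary states on the line.

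Here we answer this question for polynomial traps, for the FM phase of every spin and the AFM phase of every spin $F\ge2$. The proof is local, and assumes neither symmetry nor stationarity.

*Null formulation of the confined dynamics.*— With $\hbar=m=1$, the GP equation for integer spin $F\geq1$ is

$$i\partial_t\Psi=-\tfrac12\Delta\Psi+V\Psi+\sum_J G_J\,\Psi^\dagger\mathcal P_J(\Psi\otimes\Psi).\tag{1}$$

Here $\mathcal P_J$ projects onto total spin $J$, and $\Psi^\dagger$ is contracted with one factor. The FM and AFM manifolds consist of the eigenvectors of $\mathbf F\cdot\mathbf d$ with eigenvalue $F$ and $0$, respectively, for some unit vector $\mathbf d$.

By rotational symmetry, the interaction on either manifold is $g\rho\Psi$, with $\rho=\Psi^\dagger\Psi$ and $g$ a real constant. For spin 1, in the notation of Ref. [7], $g=g_0+g_2$ (FM) and $g=g_0$ (AFM).

Let $\Psi$ be a $C^\infty$ solution on an open set $\Omega\subset\mathbb R^3\times\mathbb R$. One- and two-dimensional problems are included as solutions independent of some coordinates. Call $V$ a *polynomial trap* if it is a real polynomial in $x$ whose coefficients are smooth in $t$. Let $\Omega^*$ be the *textured set*, where $\rho>0$ and $\nabla\mathbf d\ne0$.

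**Theorem 1.** *Let $V$ be a polynomial trap and $g\neq0$, and let $\Psi$ lie in the FM manifold on $\Omega$. Near each point of $\Omega^*$, at each time, $\mathbf d$ is constant along one fixed direction. On the orthogonal planes it is a rational function of a complex coordinate, of degree $\delta$ with*

$$4F\le4F\delta\le\deg V .$$

*The textured set is empty if $\deg V<4F$. It is also empty, whatever the degree, if $\Omega=\mathbb R^3\times I$ for a time interval $I$ and $\rho$ is bounded.*

**Theorem 2.** *Let $F\ge2$, let $V$ be a polynomial trap and $g\ne0$, and let $\Psi$ lie in the AFM manifold on $\Omega$. Near each point of $\Omega^*$,*

$$\mathbf d=O(t)\,\frac{x-x_0(t)}{|x-x_0(t)|},\qquad O(t)\in\mathrm O(3).$$

Complete proofs are in the Supplementary Information (SI). They start from $w=(d_1+id_2)/(1+d_3)$ and a scalar amplitude $f=e^\chi$. In both settings, Eq. (1) implies

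$$\nabla w\cdot\nabla w=0,\tag{2}$$

$$i\partial_tw+\tfrac12\Delta w+\nabla\chi\cdot\nabla w=0,\tag{3}$$

$$i\partial_t\chi+\tfrac12\Delta\chi+\tfrac12\nabla\chi\cdot\nabla\chi=U,\tag{4}$$

with $U=V+g\rho$ in the FM case. These are complex Schrödinger analogues of the equations for Friedlander's progressive waves [10].

Equation (2) makes the integral curves of $\nabla w$ straight complex null lines, which we call rays. Along a ray, Eq. (3) can be integrated, and $U$ turns out to be a Laurent polynomial. The nonlinearity passes this property to $\rho$.

The new step is a finite recursion that recovers the *conjugate* texture $\bar w$ from $\rho$. It forces $\bar w$ to be rational along every ray. Local expansions then exclude twisted textures, and a count of zeros and poles leaves only the planar ones.

*Physical implications.*— Theorem 1 covers every harmonic trap, including anisotropic, rotating and modulated ones. Suppose that a fully magnetized state in such a trap is textured at some point, and that $g\ne0$. Then partial magnetization appears arbitrarily near that point at arbitrarily early times. This applies in particular to Skyrmions and knots.

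Each hypothesis is needed. Put $z=x_1+ix_2$. The spin-1 state

$$\Psi=e^{-|z|^2/2}\left(z^2e^{-3it},\ \sqrt2\,Rz\,e^{-2it},\ R^2e^{-it}\right)^T\tag{5}$$

is fully magnetized at all times, and its magnetization covers the sphere once. Its components are oscillator eigenstates, so it solves Eq. (1) in the trap $V=|z|^2/2$ when $g_0+g_2=0$. For arbitrary couplings, it solves Eq. (1) in the smooth static trap

$$V=\tfrac12|z|^2-g\,e^{-|z|^2}(|z|^2+R^2)^2 .$$

The degree bound is also attained: $\Psi_{F-j}=\binom{2F}{j}^{1/2}z^{\delta j}$ is a solution for $V=-g(1+|z|^{2\delta})^{2F}$.

The exception in Theorem 2 occurs as well. In an isotropic trap, a hedgehog with radial amplitude reduces Eq. (1) to a scalar GP equation with the barrier $F(F+1)/2r^2$. For $F=1$ this is the monopole of Ref. [11].

The spin-1 AFM phase is less constrained, since Eq. (2) is absent. Let $\mathbf d$ be the Belavin-Polyakov Skyrmion [12] of radius $R$, with uniform density. Since $\Delta\mathbf d=-|\nabla\mathbf d|^2\mathbf d$, it is a stationary AFM solution in the well $V=-4R^2/(|z|^2+R^2)^2$, for all $g_0$ and $g_2$. Topology alone therefore does not force mixing. A decreasing density does, as the following application of Derrick's scaling argument [13] shows.

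**Proposition 3.** *Let $F=1$ and let the dimension be $n\le2$. Take a smooth AFM initial state with nonconstant $\mathbf d$, with $\rho>0$, and with $x\cdot\nabla\rho<0$ for $x\ne0$. Assume $\int[(1+|x|^2)\rho+|x\cdot\nabla\rho|]\,|\nabla\mathbf d|^2<\infty$. For any $V$, any couplings and any initial phase, $\mathbf S=\Psi^\dagger\mathbf F\Psi$ obeys, at $t=0$,*

$$\int\frac{|\partial_t\mathbf S|^2}{\rho}\ \ge\ \frac{\left(\int[(2-n)\rho-x\cdot\nabla\rho]\,|\nabla\mathbf d|^2\right)^2}{4\int\rho\,|(x\cdot\nabla)\mathbf d|^2}>0 .\tag{6}$$

*Equality holds for the Belavin-Polyakov Skyrmion in an isotropic Gaussian cloud.*

The equality case is the initial state of the two-dimensional simulations in Ref. [7].

We have not classified the confined spin-1 AFM solutions, and we have not included field gradients, quadratic Zeeman shifts or dipolar forces. The theorems also concern exact confinement. They do not say that the mixing is large, so they leave room for single-phase hydrodynamics as an approximation.

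## References

[1] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[2] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998); T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998).

[3] A. Lamacraft, Phys. Rev. A **77**, 063622 (2008).

[4] R. Barnett, D. Podolsky, and G. Refael, Phys. Rev. B **80**, 024420 (2009).

[5] J. Choi, W. J. Kwon, and Y. Shin, Phys. Rev. Lett. **108**, 035301 (2012).

[6] X.-Q. Xu and J. H. Han, Phys. Rev. A **86**, 063619 (2012).

[7] Y.-T. Oh, P. Kim, J.-H. Park, and J. H. Han, arXiv:1309.5683.

[8] P. Baird and J. C. Wood, *Harmonic Morphisms between Riemannian Manifolds* (Oxford, 2003); arXiv:math/0306390.

[9] X. Luo, C. Wei, J. Wei, and M. Zhen, arXiv:2610.04411.

[10] F. G. Friedlander, Proc. Cambridge Philos. Soc. **43**, 360 (1947).

[11] H. T. C. Stoof, E. Vliegen, and U. Al Khawaja, Phys. Rev. Lett. **87**, 120407 (2001).

[12] A. A. Belavin and A. M. Polyakov, JETP Lett. **22**, 245 (1975).

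[13] G. H. Derrick, J. Math. Phys. **5**, 1252 (1964).

---

# Supplementary Information

This note proves the three results of the main text. Dot products and squares of complex vectors are bilinear.

## I. Reduction of the Gross-Pitaevskii equation

We work near a point of $\Omega^*$. After a global spin rotation, $w$ is finite there. Define

$$N=2F,\qquad Z=\nabla w\cdot\nabla,\qquad a=\Delta w,\qquad p=\frac{\bar w}{1+w\bar w}.$$

Note that $Z\bar w>0$.

**FM manifold.** Here $\Psi_{F-j}=\binom Nj^{1/2}fw^j$ and $\rho=f\bar f(1+w\bar w)^N$. Each $fw^j$ is annihilated by $\mathcal L=i\partial_t+\frac12\Delta-U$, where $U=V+g\rho$. Moreover,

$$\mathcal L(fw^j)=w^j\mathcal Lf+jw^{j-1}f\left(i\partial_tw+\tfrac12a+Z\chi\right)+\tfrac12j(j-1)w^{j-2}f\,(\nabla w)^2 .$$

The cases $j=0,1,2$ give Eqs. (4), (3) and (2).

For a constant $\lambda$, the function $\phi=\bar f(1+\lambda\bar w)^N$ solves the conjugate Schrödinger equation with the same real potential $U$. Hence $f\phi$ is annihilated by

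$$\mathcal MR=-i\partial_tR+\tfrac12\Delta R-\nabla\cdot(R\nabla\chi).$$

Expand $f\phi=\sum_jR_j(\lambda-w)^j/j!$, where $R_j=\frac{N!}{(N-j)!}\rho p^j$. Equations (2) and (3) give

$$\mathcal M(G(w)R)=G(w)\mathcal MR+G'(w)(Z+a)R$$

for any polynomial $G$. Comparing powers of $\lambda-w$ yields the recursion

$$\mathcal MR_j=(Z+a)R_{j+1}\quad(0\le j\le N),\qquad R_0=\rho,\quad R_{N+1}=0.\tag{S1}$$

**AFM manifold, $F\ge2$.** Write $\Psi=f\eta(\mathbf d)$, where $\eta$ is the normalized state with $\mathbf F\cdot\mathbf d=0$, whose components are spherical harmonics. On the sphere, the first derivatives of $\eta$ span the states $\mathbf F\cdot\mathbf d=\pm1$. Its trace-free Hessian spans the states $\pm2$, and its Laplacian is $-F(F+1)\eta$.

The $\pm2$ components of Eq. (1) give Eq. (2). The $\pm1$ components then give Eq. (3), together with the same equation for $\bar w$ with $\chi$ unchanged. Add the conjugate of the latter to Eq. (3). The remaining component is Eq. (4), where we use $|\nabla\mathbf d|^2=4Zp$. The results are

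$$Z\log\rho=-a,\qquad U=V+g\rho+F(F+1)Zp.\tag{S2}$$

On both manifolds, substituting $\bar w=p/(1-wp)$ in $(\nabla\bar w)^2=0$ gives

$$(\nabla p)^2+2p^2Zp=0.\tag{S3}$$

## II. The potential along a complex ray

Sections II–IV use only differentiation and algebra. In them we fix a base point and replace every function by its Taylor series there. These series form an integral domain, closed under conjugation, in which complex changes of variables are legitimate. No convergence is needed.

The coordinates below are those of the Kerr construction for shear-free congruences [8]. Put $\zeta=x_1-ix_2$ and $y=x_3$, and rotate the axes so that $w_z\ne0$. Define

$$\mu=\frac{w_y}{2w_z},\qquad P=\frac1{w_z},\qquad Q=-P\,\partial_tw,$$

$$\ell=\partial_\zeta+\mu\partial_y-\mu^2\partial_z,\qquad m=\partial_y-2\mu\partial_z,\qquad k=\partial_z,\qquad\mathcal T=\partial_t+Qk .$$

By Eq. (2), $Z=2\ell/P$ and $mw=\ell w=\mathcal Tw=0$. Differentiating Eq. (2) shows that $\ell$ annihilates $\mu$, $P$ and $Q$. Direct expansion gives

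$$(\nabla\phi)^2=(m\phi)^2+4(k\phi)(\ell\phi),\qquad\Delta=m^2-4(k\mu)m+4k\ell+2(m\mu)k.\tag{S4}$$

Thus $a=2(m\mu)/P$, and Eq. (3) becomes $\ell\chi=\frac12(iQ-m\mu)$. When this is inserted in Eq. (4), the terms containing $k\chi$ cancel, leaving

$$U=i\mathcal T\chi+\tfrac12m^2\chi+\tfrac12(m\chi)^2-2(k\mu)\,m\chi+2k\ell\chi.\tag{S5}$$

The functions $A=2\ell\cdot x=z+2\mu y-\mu^2\zeta$ and $B=y-\mu\zeta$ are also annihilated by $\ell$. They satisfy

$$dA=P\,dw+2B\,d\mu+Q\,dt .\tag{S6}$$

Let $\mathbb K$ be the field of fractions of the series annihilated by $\ell$.

**Case I: $a\ne0$ at the base point.** Then $(w,\mu,\zeta,t)$ are coordinates. By Eq. (S6), $A=A(w,\mu,t)$, with $P=A_w$, $Q=A_t$ and $2B=A'$. A prime denotes $\partial_\mu$. Set

$$\sigma=\zeta+\tfrac12A'',\qquad\kappa=\tfrac12A''',\qquad\omega=\frac{P'}{2P}.$$

Differentiating $B=A'/2$ gives

$$dy-\mu\,d\zeta=\sigma\,d\mu+\tfrac12P'dw+\tfrac12Q'dt .$$

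In the coordinates $(w,\mu,\sigma,t)$, with time derivative $\hat\partial_t$, we therefore have

$$\ell=\partial_\sigma,\qquad m=\frac{\partial_\mu+\kappa\partial_\sigma}{\sigma},\qquad k=\frac{\partial_w}{P}+\frac{P''}{2P}\partial_\sigma-\omega m,\qquad\mathcal T=\hat\partial_t+\tfrac12Q''\partial_\sigma-\tfrac12Q'm .$$

In particular $a=2/(P\sigma)$, and

$$\chi=-\tfrac12\log\sigma+\tfrac i2Q\sigma+\alpha,\qquad\alpha\in\mathbb K .$$

Equation (S5) now shows that $U$ is a Laurent polynomial in $\sigma$ over $\mathbb K$:

$$U=\tfrac58\kappa^2\sigma^{-4}+\dots+U_1\sigma.\tag{S7}$$

If $\kappa=0$, the lowest power is $\sigma^{-2}$. The five terms of Eq. (S5) then contribute to the coefficient of $\sigma^{-1}$, in order,

$$-\tfrac i4Q''-\tfrac i2Q'\alpha',\qquad\tfrac i4Q'',\qquad\tfrac i2Q'\alpha',\qquad i\omega Q',\qquad-i\omega Q'.$$

They cancel, so

$$U=U_{-2}\sigma^{-2}+U_0+U_1\sigma\qquad(\kappa=0).\tag{S8}$$

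**Case II: $a\equiv0$ near the base point.** Then $\mu=\mu(w,t)$. Put $\sigma=\zeta$ and $\dot\mu=\mathcal T\mu$, and use the coordinates $(w,B,\sigma,t)$. We have

$$\ell=\partial_\sigma,\qquad m=\partial_B,\qquad k=\frac{\partial_w-\sigma\mu_w\partial_B}{P},\qquad\mathcal T=\hat\partial_t-\sigma\dot\mu\,\partial_B .$$

Equation (S6) gives $\partial_BQ=-2\dot\mu$. With $\chi=\frac i2Q\sigma+\alpha$, Eq. (S5) becomes

$$U=-\tfrac32\dot\mu^2\sigma^2+U_1\sigma+U_0.\tag{S9}$$

In both cases $x$ is affine in $\sigma$, so $V$ is a polynomial in $\sigma$. We call the elements of $\mathbb K(\sigma)$ *rational*. This field is closed under all space and time derivatives.

## III. Rationality of the conjugate texture

**Lemma 1.** *In Case I, if $p=p_0+p_1\log\sigma$ with $p_0,p_1$ rational, then $p_1=0$.*

*Proof.* Since $\log\sigma$ is transcendental over $\mathbb K(\sigma)$, we may compare its powers in Eq. (S3). Suppose $p_1\neq0$. The cubic term gives $\ell p_1=0$. The quadratic term then gives

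$$\frac{(p_1')^2}{\sigma^2}+\frac{4p_1^2}{P}\left(\partial_\sigma p_0+\frac{p_1}{\sigma}\right)=0 .$$

The residue at $\sigma=0$ is $4p_1^3/P$, a contradiction. ∎

**Lemma 2.** *Under the hypotheses of Theorem 1, $\bar w$ is rational. In Case I, $\kappa=0$.*

*Proof.* Because $g\ne0$, the density $\rho=(U-V)/g$ is a Laurent polynomial in Case I and a polynomial in Case II. The same holds for $\mathcal M\rho$.

In Case II, Eq. (S1) with $j=0$ shows that $R_1$ is a polynomial. In Case I it reads

$$\partial_\sigma(\sigma R_1)=\tfrac12P\sigma\mathcal M\rho ,$$

so Lemma 1 applies to $p=R_1/(N\rho)$. In both cases $p$, $\bar w$ and all the $R_j$ are rational.

Suppose now that $\kappa\ne0$ in Case I. Then $m\chi\sim-\frac12\kappa\sigma^{-2}$ and $\Delta\chi\sim\kappa^2\sigma^{-4}$ at $\sigma=0$. For $c\in\mathbb K$ and an integer $\nu$, it follows that

$$\mathcal M(c\sigma^\nu)=\tfrac12\kappa^2(\nu+1)(\nu-2)\,c\,\sigma^{\nu-4}+O(\sigma^{\nu-3}),$$

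$$(Z+a)(c\sigma^\nu)=\tfrac2P(\nu+1)\,c\,\sigma^{\nu-1}.$$

By Eq. (S7), $R_0$ has order exactly $-4$. By induction in Eq. (S1), $R_j$ has order exactly $-4-3j$. This contradicts $R_{N+1}=0$. ∎

## IV. Absence of twist

The real and imaginary parts of $\nabla w$ span a field of planes, orthogonal to the curves of constant $\mathbf d$.

**Lemma 3.** *This field is integrable in Case II whenever $\bar w$ is rational. It is integrable in Case I under the hypotheses of Theorem 1.*

*Proof.* Define the rational function

$$h=\frac{m\bar w}{2\,\ell\bar w}=\frac{\bar\mu}{1+\mu\bar\mu}.$$

The second form follows from $\nabla\bar w\propto\bar\ell$ and $\ell\cdot\bar\ell=\frac12(1+\mu\bar\mu)^2$. By Eq. (S4), $k\bar w=-h^2\ell\bar w$, and so

$$\nabla\bar w\cdot\nabla=2(\ell\bar w)\,\mathcal W,\qquad\mathcal W=k+hm-h^2\ell .$$

It suffices to show that $[\ell,\mathcal W]$ is a multiple of $\ell$. Note that $m-2h\ell$ annihilates both $w$ and $\bar w$.

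We use the following fact. Let $u\in\mathbb K(s)$, and let $\mathcal V=\partial+u\partial_s$, where $\partial$ is a derivation of $\mathbb K$ acting on coefficients. *If $\mathcal V^2u=0$, then $u$ is affine in $s$.* Indeed, a finite pole of $u$ of order $j$, over the algebraic closure of $\mathbb K$, would give $\mathcal V^2u$ a pole of order $3j+2$. A polynomial $u$ of degree $j\ge2$ would give it degree $3j-2$.

**Case II.** Here $\mu$ depends on $(w,t)$ and $\bar\mu$ on $(\bar w,t)$. Thus $\mathcal V=\partial_B-2h\partial_\sigma$ annihilates $h$. It follows that $h=h_1\sigma+h_0$ with $h_0,h_1\in\mathbb K$, and that $\partial_Bh=2hh_1$.

Since $\mathcal W\bar\mu=0$ and $\mathcal W\mu=\mu_w/P$, we have $\mathcal Wh=-h^2\mu_w/P$. The coefficient of $\sigma^2$ in this identity is

$$h_1^2\,(h_1-\mu_w/P)=0 .$$

If $h_1=0$, then $\ell\bar\mu=0$. Because $\ell\bar w\neq0$, the function $\bar\mu$ is then independent of $\bar w$, and so $\mu_w=0$. Thus $h_1=\mu_w/P$ in either event, and

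$$\mathcal W=P^{-1}\partial_w+h_0\partial_B-h^2\partial_\sigma .$$

This has the required commutator.

**Case I, step 1: the curve of vertices.** Put $X=x-\sigma\ell=x-\nabla w/\Delta w$. As $\kappa=0$, we have $\ell X=mX=0$. Hence $X=X(w,t)$ and $P=2\ell\cdot X_w$. By conjugation, $\bar X=\bar X(\bar w,t)$. By Lemma 2, $\bar X$ is rational.

Let $Y=\bar X-X$. From $(x-\bar X)^2=0$ we get $Y^2=2\sigma\,\ell\cdot Y$, which is nonzero because $Z\bar w\ne0$. Set

$$s=1/\sigma,\qquad\hat Y=2Y/Y^2,\qquad u=2hs .$$

The field $\mathcal V=\sigma(m-2h\ell)=\partial_\mu+u\partial_s$ annihilates $\hat Y$. The vector $\ell$ is quadratic in $\mu$, so applying $\mathcal V$ repeatedly gives

$$\ell\cdot\hat Y=s,\qquad\ell'\cdot\hat Y=u,\qquad\ell''\cdot\hat Y=\mathcal Vu,\qquad0=\mathcal V^2u .$$

Hence $u=2\xi s+u_0$ with $\xi,u_0\in\mathbb K$, that is, $h=\xi+\frac12u_0\sigma$. If $\xi=\omega$, then

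$$\mathcal W\equiv P^{-1}\partial_w+\tfrac12u_0\partial_\mu\pmod\ell,$$

and we are done. Assume from now on that $\xi\ne\omega$.

The vectors $\ell,\ell',\ell''$ form a basis, so $\hat Y=Y_1s+Y_0$ with coefficients in $\mathbb K$. Every vector $v$ satisfies

$$v^2=(\ell'\cdot v)^2-2(\ell\cdot v)(\ell''\cdot v).\tag{S10}$$

We have $\ell\cdot Y_1=1$, $\ell'\cdot Y_1=2\xi$ and $\ell''\cdot Y_1=2\xi'+4\xi^2$. Therefore $Y_1^2=-4(\xi'+\xi^2)$.

Suppose $Y_1^2\ne0$. Then

$$\bar X=X+2\hat Y/\hat Y^2=X+2\sigma Y_1/Y_1^2+O(\sigma^2).$$

The vectors $\partial_w\bar X$ and $\partial_\sigma\bar X$ are parallel, because $\bar X$ depends only on $(\bar w,t)$. At $\sigma=0$ this says $X_w\parallel Y_1$. Then $\omega=\xi$, contrary to our assumption.

Thus $Y_1^2=0$, and $(\partial_s\bar X)^2=4Y_1^2/(\hat Y^2)^2=0$. So $\bar X_{\bar w}$ is null, and by conjugation $X_w$ is null. Equation (S10) gives $P'^2=2PP''$. In summary,

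$$\xi'=-\xi^2,\qquad\omega'=-\omega^2,\qquad k=P^{-1}\partial_w+\omega^2\partial_\sigma-\omega m.\tag{S11}$$

**Case I, step 2: expansion at a vertex.** The equation $\mathcal W\bar w=0$ now reads

$$\partial_w\bar w=-P(h-\omega)^2\,\partial_\sigma\bar w .$$

Let $j$ be the smallest nonzero exponent in the Laurent expansion of $\bar w$ at $\sigma=0$. The right side has order exactly $j-1$, since $\xi\neq\omega$. The left side contains only exponents present in $\bar w$. Hence $j=1$ and

$$\bar w=\bar w_0+b\sigma+\cdots,\qquad\bar w_0'=0,\qquad b'=2\xi b\quad(b\ne0).$$

The last two relations come from $\mathcal V\bar w=0$.

From $\bar f=\rho/[f(1+w\bar w)^N]$ we have

$$\bar\chi=\gamma\log\sigma+\beta+O(\sigma),\qquad\gamma\in\mathbb Z+\tfrac12,$$

with $\beta$ independent of $\sigma$. Consider the conjugate of Eq. (3) at order $\sigma^{-1}$. The time derivative is $O(1)$. By Eqs. (S4) and (S11), the $\sigma^{-1}$ coefficient of $\Delta\bar w$ is

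$$2\xi^2b+8\omega\xi b-8\omega\xi b-2\xi^2b=0 .$$

The remaining term gives $2b(\xi-\omega)[\beta'-\gamma(\xi+\omega)]=0$. Therefore $\beta'=\gamma(\xi+\omega)$.

Next, Eq. (S4) gives $\Delta\bar f/\bar f=D(\gamma,\beta)\sigma^{-2}+O(\sigma^{-1})$, where

$$D(\gamma,\beta)=\beta''+\beta'^2+2(1-2\gamma)\omega\beta'+2\gamma(2\gamma-1)\omega^2 .$$

The same formula applies to $f$, with $(\gamma,\beta)$ replaced by $(-\frac12,\alpha)$. Equation (4) and its conjugate thus give

$$2U_{-2}=D(-\tfrac12,\alpha)=D(\gamma,\beta)=\gamma(\gamma-1)(\xi-\omega)^2.\tag{S12}$$

This is nonzero, because $\gamma$ is a half-integer. So $\rho$ has order $-2$. By Eq. (S11), its leading coefficient has logarithmic $\mu$-derivative $-2(\xi+\omega)$.

Let $\nu-\frac12$ be the order of $(1+w\bar w)^N$, so that $\nu=\frac12$ or $\nu=N+\frac12$. In either case, its leading coefficient has logarithmic $\mu$-derivative $(2\nu-1)\xi$. Comparing leading terms in $\rho=f\bar f(1+w\bar w)^N$ gives

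$$\gamma=-1-\nu,\qquad\alpha'=-\nu\xi+(\nu-1)\omega .$$

Substitution gives $D(-\frac12,\alpha)=\nu(\nu+1)(\xi-\omega)^2$. Equation (S12) then requires

$$\nu(\nu+1)=(\nu+1)(\nu+2),$$

which is impossible. Hence $\xi=\omega$. ∎

## V. Classification of the FM textures

We return to smooth functions. Work on an open subset of $\Omega^*$ on which either $a\ne0$ everywhere or $a\equiv0$. Lemma 3 holds at each point, so at each time this set is foliated by surfaces orthogonal to the curves of constant $\mathbf d$.

**Geometry of a leaf.** The null vector $\ell$ is tangent to the leaves, and $(\ell\cdot\nabla)\ell=0$. The second fundamental form therefore vanishes on $\ell$. Each leaf is thus totally umbilic, hence part of a sphere or a plane.

Label the leaves by $\tau$, and let $\Lambda=1/|\nabla\tau|$ be their normal speed. For a family of spheres, or a family of planes, $\Lambda$ is an affine function of $x$ on each leaf.

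The function $w$ is harmonic on the leaves and constant along their normals. Hence $a=Z\log\Lambda$. Along a ray, $\Lambda$ is therefore proportional to $\sigma$ in Case I and constant in Case II.

Choose a stereographic coordinate $W$ on a leaf, affine if the leaf is a plane, such that $\ell\propto\partial_{\bar W}$. Then $w$ and $Q$ are holomorphic in $W$. By Eq. (3), so is $\chi+\frac12\log\Lambda-\frac i2Q\zeta$. All these quantities are thus real-analytic on the leaf, and we may replace $\bar W$ by an independent variable $\widetilde W$.

The rays are the lines of constant $W$. On each ray, $\sigma$ is a Möbius function of $\widetilde W$. The point $\sigma=\infty$ lies at $\widetilde W=-1/W$ for a sphere, and at $\widetilde W=\infty$ for a plane.

**Factorization of the density.** The rational expressions found for $\rho$ and $\bar w$ have denominators that do not vanish at the base point. The same is true of $\bar Q$, a ratio of derivatives of $\bar w$. These three functions are therefore rational on each individual ray.

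In particular $w=q_2(W)/q_1(W)$, with coprime polynomials of maximal degree $\delta\ge1$. Put

$$\Pi=q_1(W)\,\bar q_1(\widetilde W)+q_2(W)\,\bar q_2(\widetilde W).$$

This polynomial is positive at real points and has total degree $2\delta$. It has no factor depending on only one variable.

For some holomorphic $\alpha_1$,

$$\log(\Lambda\rho\,\Pi^{-N})=\alpha_1(W)+\bar\alpha_1(\widetilde W)+\tfrac i2(Q\zeta-\bar Qz).$$

Fix $W$ and differentiate in $\widetilde W$. The last term is rational, so its derivative has no residues. The zeros and poles of $\Lambda\rho\,\Pi^{-N}$, with their orders, are thus given by the residues of $d\bar\alpha_1$. They do not depend on $W$. Therefore

$$\Lambda\rho=C(W)\,E(\widetilde W)\,\Pi^N,\qquad E\text{ rational}.\tag{S13}$$

**Spheres are impossible.** For generic $W$, the factor $\Pi^N$ has $N\delta\ge2$ zeros, and none is cancelled by $E$. So $\Lambda\rho$ has at least two poles on the Riemann sphere, counted with multiplicity.

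These poles lie at values of $\widetilde W$ that do not depend on $W$. For generic $W$, none of them equals $-1/W$, so they are finite points of the ray. But by Eqs. (S8) and (S9), $\Lambda\rho$ has at most one finite pole, and that pole is simple. Hence every leaf is a plane.

**Case I is impossible.** In this case $\Lambda$ is a nonconstant real affine function on the plane. Its zero on a ray moves with $W$, so it generically avoids the zeros and poles of $E$. It also generically avoids the zeros of $\Pi$, since $\Pi>0$ on the real line $\Lambda=0$.

By Eq. (S13), $\rho$ then has a pole of order exactly one at $\sigma=0$. Equation (S8) has no $\sigma^{-1}$ term, so this cannot happen. We conclude that $a\equiv0$ on all of $\Omega^*$.

**The degree bound.** Now $\Lambda$ is constant on each leaf, so the planes are parallel and $\mu$ depends only on $t$. By Eq. (S9), $\partial_{\widetilde W}^2U$ is constant on a leaf. Since $U$ is real, $\partial_W^2U$ is constant too. Thus $U$ is a polynomial of total degree at most two.

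It follows that $\rho=(U-V)/g$ is a polynomial on the leaf, of degree at most $\max(2,\deg V)$. By Eq. (S13) it is divisible by $\Pi^N$, which has degree $4F\delta\ge4$. Therefore $4F\delta\le\deg V$.

**Bounded densities.** Let $\Omega=\mathbb R^3\times I$, and suppose that $\Omega^*$ is not empty. Extend a leaf to a full plane $\Sigma$, and let $\Sigma_0$ be the component of $\Sigma\cap\Omega^*$ containing it. The normal direction is locally constant in space, so $\Sigma_0$ is itself a leaf. By analyticity, $w$ and $\rho$ are given throughout $\Sigma_0$ by one rational map and one polynomial.

At a boundary point of $\Sigma_0$ in $\Sigma$, either this polynomial vanishes or the rational map is critical. By Eq. (S13) there are only finitely many such real points. So $\Sigma_0$ is the plane minus a finite set, and the nonconstant polynomial $\rho$ is unbounded on it. This completes the proof of Theorem 1. ∎

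## VI. Classification of the AFM textures for $F\ge2$

**Case I is impossible.** Equation (S2) gives $\rho=c/\sigma$ with $0\ne c\in\mathbb K$. It also shows that $Zp$ is a Laurent polynomial. By Lemma 1, $p$ is a Laurent polynomial as well.

If $\kappa\ne0$, Eqs. (S2) and (S7) give

$$F(F+1)\,Zp\sim\tfrac58\kappa^2\sigma^{-4},$$

so $p$ has order $-3$. Then $(\nabla p)^2\sim9\kappa^2p^2\sigma^{-4}$, and Eq. (S3) gives $Zp\sim-\frac92\kappa^2\sigma^{-4}$. The two coefficients are incompatible, so $\kappa=0$.

Now take the residue at $\sigma=0$ of the formula for $U$ in Eq. (S2). By Eq. (S8), $U$ has none, and neither does $V$ or $Zp$. Hence $gc=0$, a contradiction. Therefore $a\equiv0$ on $\Omega^*$.

**Case II.** Here $\rho\in\mathbb K$. By Eqs. (S2) and (S9), $p$ is a polynomial in $\sigma$, of some degree $j\ge1$. In Eq. (S3), the first term has degree at most $2j$, while the second has degree exactly $3j-1$. So $j=1$.

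Thus $\bar w$ is rational, and Lemma 3 applies. As in Sec. V, the leaves are spheres or planes, $\Lambda$ is constant on each of them, and $w$ is rational in $W$.

Because $p$ is affine in $\sigma$, the function $\bar w=p/(1-wp)$ has degree one on each ray, so $\delta=1$. Also, $1+w\bar w=1/(1-wp)$ vanishes only at $\sigma=\infty$. On a plane, the zero of $\Pi$ is finite for generic $W$, so planes are excluded.

On a sphere, that zero must be $\widetilde W=-1/W$. The Möbius map $W\mapsto w$ therefore commutes with the antipodal map, and is a rotation. Since $\Lambda$ is constant on each sphere, the spheres are concentric. Finally, $\mathbf d$ is constant along their normals. This proves Theorem 2. ∎

## VII. Onset of magnetization for spin 1

On the AFM manifold, the spin continuity equation gives

$$\partial_t\mathbf S=\mathbf d\times\mathbf H,\qquad\mathbf H=\nabla\cdot(\rho\nabla\mathbf d)+\rho|\nabla\mathbf d|^2\,\mathbf d .$$

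The condition $\mathbf H=0$ is the first AFM constraint of Ref. [7]. Since $\mathbf H\perp\mathbf d$, we have $|\partial_t\mathbf S|=|\mathbf H|$.

We may assume that the left side of Eq. (6) is finite. Multiply $\mathbf H$ by $(x\cdot\nabla)\mathbf d$ and integrate by parts, with a cutoff at radius $L$. The cutoff errors are bounded by a constant times $\int_{|x|>L}\rho|\nabla\mathbf d|^2$, which tends to zero. The result is

$$\int\mathbf H\cdot(x\cdot\nabla)\mathbf d=-\tfrac12\int[(2-n)\rho-x\cdot\nabla\rho]\,|\nabla\mathbf d|^2<0 .$$

The Cauchy-Schwarz inequality now gives Eq. (6).

For the Belavin-Polyakov texture, $\mathbf H=\nabla\rho\cdot\nabla\mathbf d$. In an isotropic Gaussian cloud this is a constant multiple of $\rho\,(x\cdot\nabla)\mathbf d$, so equality holds. This proves Proposition 3. ∎
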